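# A short proof of the classification of Steenrod closed $C_3$-invariant parameter ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rüping and Stephan proved that the Steenrod closed $C_3$-invariant parameter ideals of $\mathbb F_2[a,b]$ that are not extended from the invariant ring are the ideals $(a^n,b^n)$ with $n$ a power of two. We give a short, self-contained proof. After diagonalizing the action over $\mathbb F_4$, one application of $\mathrm{Sq}^1\mathrm{Sq}^1=0$ replaces their case analysis.

## 1. Introduction

Let $P=\mathbb Z/2\times\mathbb Z/2$ and $R=H^*(BP;\mathbb F_2)=\mathbb F_2[a,b]$, with $|a|=|b|=1$. A generator $\varphi$ of $C_3$ and the total Steenrod square act on $R$ as the ring homomorphisms given by
$$\varphi(a)=b,\qquad \varphi(b)=a+b,\qquad \mathrm{Sq}(a)=a+a^2,\qquad \mathrm{Sq}(b)=b+b^2 .$$
They commute, because $\mathrm{Sq}(\ell)=\ell+\ell^2$ for every linear form $\ell\in R$. The invariant ring $R^{C_3}$ is the cohomology of $A_4=P\rtimes C_3$.

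A *parameter ideal* of $R$ or $R^{C_3}$ is an ideal of finite $\mathbb F_2$-codimension generated by two forms of positive degree, called its *parameters*. An ideal $J$ is *invariant* if $\varphi(J)\subseteq J$, and *Steenrod closed* if $\mathrm{Sq}(J)\subseteq J$. Powers of two include $1$.

The classification of Rüping and Stephan [RS] can be stated as follows.

**Theorem 1.** *Let $J\subset R$ be a parameter ideal whose parameters both have degree $n$. Then $J$ is invariant and Steenrod closed if and only if $n$ is a power of two and $J=(a^n,b^n)$.*

Their own formulations, [RS, Theorem 4.16] and the statement in their introduction, follow in a few lines.

**Corollary 2.**

(a) *Suppose that a $C_3$-orbit $S$ of forms of degree $n$ generates a parameter ideal. This ideal is Steenrod closed if and only if $n$ is a power of two and $S$ is the orbit of $a^n$.*

(b) *The Steenrod closed invariant parameter ideals of $R$ form two disjoint families: the ideals $(a^n,b^n)$ with $n$ a power of two, and the extensions to $R$ of the Steenrod closed parameter ideals of $R^{C_3}$.*

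### Previous work

Oliver [O, Lemma 1] proved that a Steenrod closed ideal of $R^{C_3}$ generated in a single degree is principal. Rüping, Stephan and Yalçın [RSY, Theorem 1.2] listed the Steenrod closed parameter ideals of $R^{C_3}$. That earlier list makes the second family in (b) explicit. It is quoted in [RS], and is neither used nor reproved here.

To my knowledge, the only previous proof of the statements above is the one in [RS]. It first selects an element of the orbit by its extreme coefficients (Lemma 4.7). It then treats odd and even degrees separately (Lemmas 4.9 and 4.13). In each parity it extracts polynomial equations using Kameko maps and solves them in four cases. The passage from orbits to Theorem 1 also uses Oliver's lemma (Lemma 4.1).

### What is new

The new ingredient is Step 1 below: **if $n>1$, then $\mathrm{Sq}^1$ kills both parameters.** This comes from the single identity (2), which holds regardless of the parity of $n$. It removes the normalization of the orbit, the eight cases, and the appeal to Oliver's lemma. The proofs of Theorem 1 and Corollary 2 use only elementary algebra.

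Steps 2 and 3 use known ideas and are proved in full. The description of the kernel of $\mathrm{Sq}^1$ goes back to Oliver (see [RSY, §3]), and descent by square roots appears in [RS, Lemma 4.5]. Diagonalizing $C_3$ over $\mathbb F_4$ is standard in the representation theory of $A_4$. The relation $\mathrm{Sq}^1\mathrm{Sq}^1=0$ is used for related ideals in [RSY, §3]; compare also the study of Bockstein closed ideals in [PY].

For completeness, Section 4 derives the topological theorem [RS, Theorem 1.1] by standard arguments.

## 2. Proof of Theorem 1

If $n$ is a power of two, then $\varphi(a^n)=b^n$ and $\varphi(b^n)=a^n+b^n$. Also $\mathrm{Sq}(\ell^n)=\ell^n(1+\ell)^n$ for $\ell=a,b$. So $(a^n,b^n)$ is invariant and Steenrod closed.

For the converse we use induction on $n$. If $n=1$, then $J=(a,b)$. Assume $n>1$, and let $V$ be the two-dimensional space of forms of degree $n$ in $J$. We use two basic facts.

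* The operation $D=\mathrm{Sq}^1$ is the derivation $a^2\partial_a+b^2\partial_b$. It commutes with $\varphi$ and preserves the homogeneous ideal $J$. Moreover $D^2=0$, since in characteristic two $D^2$ is a derivation, and it kills $a$ and $b$.
* Over any field $k$, two forms that generate an ideal of finite codimension in $k[a,b]$ are coprime. Indeed, $k[a,b]/(h)$ is infinite-dimensional for every nonconstant $h$.

**Step 1. $D$ vanishes on $V$.**

Extend $\varphi$ and $D$ linearly over $\mathbb F_4=\{0,1,\omega,\omega^2\}$. The linear forms $x=a+\omega b$ and $y=a+\omega^2b$ satisfy
$$\varphi x=\omega x,\qquad \varphi y=\omega^2y,\qquad Dx=y^2,\qquad Dy=x^2 .$$
On $V$ we have $\varphi^3=1$ and $\det\varphi\in\mathbb F_2^\times=\{1\}$. So $\mathbb F_4\otimes V$ has a basis of eigenvectors $F,G$, and the eigenvalues of $\varphi$ are given by one of the following two rows.

| $F$ | $G$ | $xF$ | $yF$ | $xG$ | $yG$ |
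|:-:|:-:|:-:|:-:|:-:|:-:|
| $1$ | $1$ | $\omega$ | $\omega^2$ | $\omega$ | $\omega^2$ |
| $\omega$ | $\omega^2$ | $\omega^2$ | $1$ | $1$ | $\omega$ |

The forms $F,G$ generate $\mathbb F_4\otimes J$. Hence they are coprime, and $DF,DG$ are linear combinations of $xF,yF,xG,yG$. Since $D$ preserves the eigenspaces of $\varphi$, the table gives
$$DF=\lambda\,yG,\qquad DG=\mu\,xF \tag{1}$$
for some $\lambda,\mu\in\mathbb F_4$ (both zero in the first row). Applying $D$ again,
$$0=D^2F=\lambda x\,(xG+\mu yF). \tag{2}$$
If $\lambda\ne0$, then $F$ divides $xG$, hence divides $x$, contrary to $n>1$. So $\lambda=0$. Now $0=D^2G=\mu y^2F$, so $\mu=0$ as well.

**Step 2. Every element of $V$ is a square.**

We return to $\mathbb F_2$. For $f\in V$, Step 1 gives $a^2\partial_af=b^2\partial_bf$. Combining this with Euler's identity $nf=a\,\partial_af+b\,\partial_bf$ yields
$$n\,af=b(a+b)\,\partial_bf,\qquad n\,bf=a(a+b)\,\partial_af .$$
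If $n$ were odd, $b$ would divide every $f\in V$, although the parameters are coprime. So $n$ is even, and $\partial_af=\partial_bf=0$. Thus all exponents occurring in $f$ are even, and $f$ is a square.

**Step 3. Take square roots.**

By Step 2, $J=(p^2,q^2)$ for forms $p,q$ of degree $n/2$. The ideal $I=(p,q)$ contains $J$, so it is a parameter ideal. We claim that
$$I=\{h\in R: h^2\in J\}. \tag{3}$$
The inclusion $\subseteq$ is clear. Conversely, suppose $h^2=rp^2+sq^2$. Keep only the monomials in which both exponents are even. This gives $h^2=r_0^2p^2+s_0^2q^2$, where $r_0^2,s_0^2$ are the corresponding parts of $r,s$. Hence $h=r_0p+s_0q\in I$.

By (3), every ring endomorphism of $R$ that preserves $J$ also preserves $I$. In particular, $I$ is invariant and Steenrod closed. By induction, $n/2$ is a power of two and $I=(a^{n/2},b^{n/2})$. Since $J$ is generated by the squares of the elements of $I$, we conclude that $J=(a^n,b^n)$. $\qquad\blacksquare$

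## 3. Proof of Corollary 2

(a) Let $f,g$ be parameters of $J=(S)$, with $\deg f\le\deg g$. Both have degree at least $n$. If $\deg g>n$, then $S\subset(f)$, so $J=(f)$ has infinite codimension. Hence both parameters have degree $n$, and Theorem 1 applies. It remains to note that, for $n$ a power of two, the nonzero forms of degree $n$ in $(a^n,b^n)$ are $a^n$, $b^n$ and $a^n+b^n$. These make up the orbit of $a^n$.

(b) Let $J=(f,g)$ be a Steenrod closed invariant parameter ideal. If $\deg f=\deg g$, then $J$ is in the first family by Theorem 1.

Suppose $\deg f<\deg g$. Then $f$ is the only nonzero form of its degree in $J$, so $\varphi f=f$. The same reasoning in $J/(f)$ gives $\varphi g\equiv g \pmod f$. Put $T=1+\varphi+\varphi^2$. Since $Tg\equiv g\pmod f$, we may replace $g$ by $Tg$ and assume that both parameters are invariant.

If $h=rf+sg$ is invariant, then $h=Th=(Tr)f+(Ts)g$. So $f,g$ generate the ideal $J\cap R^{C_3}$ of $R^{C_3}$. This ideal is Steenrod closed and has finite codimension, because $J$ has these properties. Its extension is $J$, so $J$ is in the second family.

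Conversely, the ideals of the first family have the required properties by Theorem 1. Those of the second family have them because $\mathrm{Sq}$ is a ring homomorphism and $R$ is a finite $R^{C_3}$-module. Finally, for $n$ a power of two, $(a^n,b^n)$ contains no nonzero invariant form of degree $n$. It is therefore not generated by invariant forms, and the families are disjoint. $\qquad\blacksquare$

## 4. The topological consequence

Cohomology has coefficients in $\mathbb F_2$.

**Theorem 3** ([RS, Theorem 1.1]). *Let $m\ge 0$.*

(a) *Let $X$ be a finite $A_4$-CW complex on which $P$ acts freely, with $H^*(X)\cong H^*(S^m\times S^m)$ as graded vector spaces. Then $m+1$ is a power of two and $H^*(X/P)\cong R/(a^{m+1},b^{m+1})$.*

(b) *There is such an $X$ homotopy equivalent to $S^m\times S^m$ if and only if $m\in\{0,1,3,7\}$.*

For (b), [RS] cites an obstruction of Schultz and Adem–Browder and a construction of Plakhta. We write out versions of both, using three classical results.

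* A map $S^m\times S^m\to S^m$ of bidegree $(d_1,d_2)$, with $m\geq1$, yields a map $S^{2m+1}\to S^{m+1}$ of Hopf invariant $\pm d_1d_2$ [SE, Chapter I, §5].
* For $m\geq1$, a map $S^{2m+1}\to S^{m+1}$ of odd Hopf invariant exists only if $m\in\{1,3,7\}$ [A].
* A closed smooth manifold with a smooth action of a finite group has a finite equivariant CW structure [I].

*Proof.* (a) If $m=0$, then $X$ has four $\mathbb F_2$-acyclic components. Each has Euler characteristic $1$, so no nontrivial subgroup of $P$ can preserve it. Thus $X/P$ is homeomorphic to one component, and $H^*(X/P)=\mathbb F_2$.

Let $m\geq1$. A homomorphism $A_4\to \mathrm{GL}_2(\mathbb F_2)$ has nontrivial kernel, and every nontrivial normal subgroup of $A_4$ contains $P$. So $P$ acts trivially on $H^*(X)$. The Serre spectral sequence of the Borel fibration $X\to X_{hP}\to BP$ therefore has $E_2=R\otimes H^*(X)$, with rows $0,m,2m$. It converges to $H^*(X/P)$, which is finite-dimensional. The differential $d_{m+1}$ gives a complex
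$$R\xrightarrow{\ \alpha\ }R^2\xrightarrow{\ \beta=(f\ \ g)\ }R$$
whose matrix entries are forms of degree $m+1$.

The middle homology survives to $E_\infty$, so it is finite-dimensional. Since $\ker\beta$ has positive rank, $\alpha$ is nonzero, hence injective. It follows that $E_{m+2}=E_\infty$. Thus $J=(f,g)$ has finite codimension, and $f,g$ are coprime. So $\ker\beta$ is generated by the vector $(g,f)$, which equals $\alpha(1)$ for degree reasons.

Only the bottom row survives, so $R\to H^*(X/P)$ is surjective with kernel $J$. This map commutes with $\mathrm{Sq}$ and with the action of $C_3=A_4/P$. Theorem 1 now proves (a).

(b) Suppose $X\simeq S^m\times S^m$ with $m\geq1$. The transgression identifies $H^m(X)$ equivariantly with the span of $a^{m+1}$ and $b^{m+1}$. So $C_3$ permutes the three nonzero classes in $H^m(X)$ transitively. Let $e_1,e_2$ be the classes of the two sphere factors. Then some self-map $\psi$ of $S^m\times S^m$ satisfies $\psi^*e_1=e_1+e_2$. The map $\mathrm{pr}_1\circ\psi$ has odd degree on both factors, so $m\in\{1,3,7\}$.

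Conversely, let $S^m$ be the unit sphere in $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$, and put
$$X=\{(u,v,w)\in (S^m)^3: uv=\bar w\}\cong S^m\times S^m .$$
If $uv=\bar w$, then $vw=v(\bar v\bar u)=\bar u$. So cyclic permutation of the coordinates preserves $X$. Changing the signs of two coordinates also preserves $X$. These maps generate a smooth action of $A_4$, in which $P$ acts by the sign changes and hence freely. $\qquad\blacksquare$
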